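\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsthm,amsmath,amssymb,mathrsfs,mathptmx}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\Hd}{H_{\mathrm{diff}}}
\newcommand{\htr}{h_{\mathrm{tr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{quest}[theorem]{Question}

\title{On the sampling entropy of rectifiable permutons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_n(\mu)$ be the Shannon entropy of the pattern formed by $n$ independent points from a permuton $\mu$. We determine $H_n(\mu)$ up to $o(n)$ whenever the singular part of $\mu$ lives on countably many curves of finite length. If finitely many curves suffice, and the absolutely continuous part has mass $\alpha$ and a density in $L\log L$, then
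$$H_n(\mu)=\alpha\log n!+h(\mu)\,n+o(n).$$

The coefficient $h(\mu)$ is an isomorphism invariant of $\mu$ as a coupling, and we express it through a random heap of pieces on the graph of rows and columns of $\mu$. Its special cases include the Kolmogorov--Sinai entropy of piecewise smooth expanding maps, the differential entropy of a permuton, and the asymptotic entropy of random walks on trace monoids.

The row-column graph may be non-amenable, so boundary effects cannot be discarded by counting. We control them by a zero-one law for noisy observations of log-concave measures. The same method shows that the entropy of random heaps is continuous under Benjamini--Schramm convergence of bipartite graphs.

\medskip
\noindent\textbf{Keywords}: permutons, Shannon entropy, rectifiability, heaps of pieces, log-concavity, local convergence
\end{abstract}

\section{Introduction}

Permutons, the probability measures on $[0,1]^2$ whose two marginals are uniform, describe the limits of large permutations \cite{HKMRS}; see \cite{BFW} for a survey. The relative order of $n$ independent points from a permuton $\mu$ is a random permutation $\pi_n$, which takes the value $\pi$ with probability $t(\pi,\mu)$. Maga \cite{Maga} initiated the study of its Shannon entropy $H_n(\mu)$, the \emph{sampling entropy}. He proved that $H_n(\mu)\sim n\log n$ for absolutely continuous $\mu$, and that $H_n(\mu)/n\to\int\log|f'|$ if $\mu$ is the graph of a piecewise $C^1$ measure-preserving map $f$. He asked how far the second result extends \cite[Question~1.8]{Maga}. The limit of $H_n(\mu)/n$ is called the \emph{catropy} in \cite{BFW}.

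Li and Maga \cite{LM} recently showed, among other things, that $H_n(\mu)$ grows at least linearly unless $\mu$ is the graph of a bijection. As far as we know, however, the existence of the catropy has been open even for the average of the graphs of two linear maps of the circle. In this paper we find the linear term of $H_n(\mu)$ for every permuton without a fractal part.

\subsection{The main results}

We call $\mu$ \emph{rectifiable} if its singular part is concentrated on countably many curves of finite length. Throughout, $g$ is the density of the absolutely continuous part and $\alpha=\iint g$. We say that $\mu$ is of \emph{finite type} if finitely many curves suffice and $g\log g$ is integrable. Examples are finite mixtures of graphs of piecewise monotone maps, permutons avoiding a monotone pattern, and the runsort permuton \cite{ADK}. Two permutons are \emph{isomorphic} if one is the image of the other under $S\times T$, where $S,T$ are measure-preserving bijections of $[0,1]$ modulo null sets.

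\begin{theorem}\label{thm:main}
For every permuton $\mu$ of finite type there is a real number $h(\mu)$ such that
$$H_n(\mu)=\alpha\log n!+h(\mu)\,n+o(n).$$
Isomorphic permutons of finite type have the same $\alpha$ and the same $h$. In particular, every permuton carried by finitely many curves of finite length has a catropy.
\end{theorem}

The coefficient $h(\mu)$ is a sum of two terms. The first is geometric. Put $d(z)=1$ on the curves and $d(z)=2$ elsewhere, and let $\theta$ be the density of $\mu$ with respect to length on the curves and to area elsewhere. With $D(z,\sigma)$ the disc of radius $\sigma$, $\omega_1=2$ and $\omega_2=\pi$, define
$$\Ent(\mu)=-\int\log\theta\,d\mu,\qquad
\Ent_\mu(\sigma)=-\int\log\frac{\mu(D(z,\sigma))}{\omega_{d(z)}\sigma^{d(z)}}\,d\mu(z).$$

The second term is combinatorial. Let $\mu_x$ and $\mu^y$ be the conditional measures on the column $x$ and the row $y$. The \emph{network} of $\mu$ is the bipartite graph on all columns and rows in which $e=(x,y)$ is an edge if $p_e=\mu_x(\{y\})>0$. The edge also carries the weight $q_e=\mu^y(\{x\})$. Seen from one of its points, a large sample looks like a system of Poisson processes on this network. Suppose that the order relations in this system are known exactly, while positions are known only up to a blur $K$ times the typical spacing. Let $\Phi_\mu(K)$ be the entropy of the place of one extra point. Section~\ref{sec:prelim} gives the precise definition, and the constant $c_\alpha$ below, which only accounts for the shape of the blur.

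\begin{theorem}\label{thm:formula}
For every rectifiable permuton $\mu$ the limit
$$\kappa(\mu)=\lim_{K\to\infty}\big(\Phi_\mu(K)-(1+\alpha)\log K\big)-c_\alpha$$
exists, is bounded by an absolute constant, and
$$H_n(\mu)=\alpha\log n!+\big(\Ent_\mu(1/n)+\kappa(\mu)\big)n+o(n).$$
If $\mu$ is of finite type, then $\Ent_\mu(\sigma)\to\Ent(\mu)$ as $\sigma\to0$, so that $h(\mu)=\Ent(\mu)+\kappa(\mu)$.
\end{theorem}

Thus a singular rectifiable permuton has a catropy if and only if $\Ent_\mu(1/n)$ converges.

We next identify $h$ with known entropies in two cases. For a finite graph $G$, its \emph{trace monoid} is generated by the edges, with two edges commuting if they have no common endpoint. Its elements are also known as heaps of dimers. If $r$ is a probability vector on the edges and $w_n$ is a product of $n$ independent edges of law $r$, let $\htr(G,r)=\lim H(w_n)/n$. This is the asymptotic (Avez) entropy of the random walk.

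\begin{theorem}\label{thm:evaluation}
Let $\mu$ be of finite type.
\begin{enumerate}
\item If $\alpha=1$, then $h(\mu)=-\iint g\log g$.
\item If $\alpha=0$ and almost every component of the network is finite, then $h(\mu)=\EE\,\htr(G,r)$. Here $G$ is the component of a $\mu$-random edge and $r$ is the conditional measure of $\mu$ on $G$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:examples}
The graph of a measure-preserving map $f$ of bounded variation has catropy $\int\log|f'|$. The mixture of the diagonal and the antidiagonal with weights $\beta$ and $1-\beta$, where $0<\beta<1$, has catropy
$$-\beta\log\beta-(1-\beta)\log(1-\beta)+\sum_{k\ge1}\big((1-\beta)^2\beta^k+\beta^2(1-\beta)^k\big)H\big(\mathrm{Binom}(k,\tfrac12)\big).$$
\end{corollary}

For $\beta=1/2$ the value is $1.169\ldots$ Each fiber has entropy $\log2$, so the catropy is neither one fiber entropy nor the sum of the two. Our method also gives a result that does not mention permutons.

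\begin{theorem}\label{thm:local}
Let $(G_k)$ be a Benjamini--Schramm convergent sequence of finite bipartite graphs with bounded degrees and no isolated vertices. Then $\htr(G_k,\mathrm{uniform})$ converges, and the limit depends only on the limit of $(G_k)$.
\end{theorem}

Finally, the asymptotics above also describe the probability of a typical pattern and the increments of $H_n$.

\begin{theorem}\label{thm:smb}
Let $\mu$ be any permuton, and let $\pi_n$ be the pattern of the first $n$ terms of an i.i.d.\ sequence from $\mu$. Then $-\log t(\pi_n,\mu)=H_n(\mu)+o(n)$ almost surely. If $\mu$ is of finite type, then moreover $H_{n+1}(\mu)-H_n(\mu)-\alpha\log n\to h(\mu)$.
\end{theorem}

\subsection{Insights and further speculation}

For the graph of a map, the components of the network are stars. The sample then splits into independent shuffles, as used in \cite{Maga}. In general, the horizontal and vertical orders interact along whole components, and these can be large. Take the average of the graphs of $2x$ and $3x$ modulo $1$, and view the column $x$ as an arrow from the row $2x$ to the row $3x$. Every row sends two arrows and receives three, so the components are non-amenable. Cutting them into finite pieces destroys a positive proportion of the edges.

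We use convexity instead. Given blurred positions, the true positions are asymptotically independent and strongly log-concave, and order relations are convex constraints. Hence the Brascamp--Lieb inequality applies. We deduce that observations of distant points are useless even when they have a very small noise (Proposition~\ref{prop:tail}). Such precise observations decide almost all comparisons, so they cut a neighbourhood of the root off from the rest of the sample.

Several ingredients have a history. Austin and Podder \cite{AP} computed entropies on locally tree-like graphs by the chain rule in a random order, assuming strong spatial mixing. Adding cheap side information is a standard device in inference, see \cite{Mon}. Dirichlet forms were related to tail triviality in \cite{AKR}, and Poincar\'e inequalities to contraction under Gaussian noise in \cite{KO}. The cutting step is in the spirit of disagreement percolation \cite{vdBM}. Permutations drawn on a grid of segments were encoded by traces in \cite{AABRV} and counted in this way by Bevan \cite{Bevan}. Random walks on the trace monoids of paths were studied in \cite{VNB}. Theorem~\ref{thm:local} is an analogue of the locality of tree entropy \cite{Lyons} and matching entropy \cite{ACFK}. Part~1 of Theorem~\ref{thm:evaluation} recovers the entropy of \cite{KKRW}, and is what the large deviation principles of \cite{KKRW,BDMW} suggest.

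Rectifiability cannot be dropped. The random permutons of \cite[Theorem~1.6]{Maga} are graphs of bijections, hence isomorphic to the diagonal, yet they have positive catropy in all nondegenerate cases. Our results say nothing about the log-periodic oscillations conjectured in \cite{Maga} for related fractal models. Also, for infinite networks we obtain $h(\mu)$ as a limit and not in closed form.

\begin{quest}
Is there a closed form for $h(\mu)$ when the components are regular trees? Do the skew Brownian permutons (see \cite{BFW}) have a finite, deterministic catropy?
\end{quest}

\subsection{The organization of the paper}

Section~\ref{sec:prelim} describes the structure of rectifiable permutons and defines $\Phi_\mu$. In Section~\ref{sec:blur} we reduce $H_n(\mu)$ to insertion entropies. Section~\ref{sec:tail} contains the zero-one law, which is used in Section~\ref{sec:conv} to show that these entropies converge. Theorems~\ref{thm:main} and~\ref{thm:formula} are proved in Section~\ref{sec:proof}. Section~\ref{sec:traces} treats Theorem~\ref{thm:evaluation}, Corollary~\ref{cor:examples} and Theorem~\ref{thm:local}, and Section~\ref{sec:smb} treats Theorem~\ref{thm:smb}.

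\section{Preliminaries}\label{sec:prelim}

\subsection{Rectifiable permutons}

Let $\mu$ be rectifiable. As $\mu(A)$ is at most the length of either projection of $A$, the measure $\mu$ vanishes on $\Haus^1$-null sets. A curve of finite length is covered by countably many $C^1$ arcs up to such a set \cite[Chapter~15]{Mat}. By Sard's theorem, the points of an arc with a horizontal or vertical tangent are $\mu$-null.

Hence there are $C^1$ diffeomorphisms $f_j$ between open intervals, and Borel functions $a_j\ge0$ vanishing off the domain of $f_j$, with the following properties. The sets $\Gamma_j=\{(x,f_j(x)):a_j(x)>0\}$ are disjoint, and
$$\mu_x=\sum_j a_j(x)\,\delta_{f_j(x)}+g(x,y)\,dy.$$
The edges of the network are the points of $\Gamma=\bigcup_j\Gamma_j$, so the components are countable. At $e=(x,f_j(x))\in\Gamma_j$ we have
\begin{equation}\label{eq:pq}
p_e=a_j(x),\qquad |f_j'(x)|=p_e/q_e,\qquad \theta(e)=(p_e^{-2}+q_e^{-2})^{-1/2}.
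\end{equation}

We call the points of $\Gamma$ \emph{curve points} and all others \emph{area points}. Let $T_z$ be the tangent line, translated to the origin, at a curve point, and $T_z=\RR^2$ at an area point. By the differentiation theorems of Lebesgue and Besicovitch, for $\mu$-almost every $z$ we have $0<\theta(z)<\infty$ and
\begin{equation}\label{eq:blowup}
\sigma^{-d(z)}\mu(z+\sigma\,\cdot\,)\longrightarrow\theta(z)\,\Haus^{d(z)}|_{T_z}\quad\text{vaguely as }\sigma\to0.
\end{equation}

A column $x\in(0,1)$ is \emph{regular} if
\begin{itemize}
\item[(R1)] $\mu_x$ has mass $1$, and $x$ is a Lebesgue point of $x\mapsto((a_j(x))_j,g(x,\cdot))\in\ell^1\oplus L^1[0,1]$;
\item[(R2)] every composition $w$ of maps $f_j^{\pm1}$ with $w(x)=x$ has $w'(x)=1$.
\end{itemize}
Regular rows are defined symmetrically. Condition (R1) holds almost everywhere by the vector-valued Lebesgue differentiation theorem. Condition (R2) fails only on a countable set, since a fixed point with $w'\ne1$ is isolated. The maps $f_j^{\pm1}$ preserve null sets. Therefore the whole component of almost every column or row consists of regular vertices.

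\subsection{Noise and log-concavity}

All our noise variables are independent and have the rotation invariant density
$$\varrho(u)=\tfrac3\pi(1-|u|^2)_+^2,\qquad u\in\RR^2.$$
This is a $C^1$ function bounded by $1$, and $\nabla^2(-\log\varrho)\ge4\,\mathrm{Id}$ on the open unit disc. If $\xi=(\xi^1,\xi^2)$ has density $\varrho$, then $\nabla\log\varrho(\xi)$ has mean $0$ and covariance $12\,\mathrm{Id}$. Writing $\Hd$ for differential entropy, we put
$$c_\alpha=\Hd(\xi)-(1-\alpha)\Hd(\xi^1).$$

We use the Brascamp--Lieb inequality \cite{BL} in the following form. If a probability measure has density proportional to $e^{-V}$ on a convex subset of a Euclidean space, and $\nabla^2V\ge4\,\mathrm{Id}$ there, then every $C^1$ function $F$ satisfies
\begin{equation}\label{eq:BL}
\Var F\le\tfrac14\,\EE|\nabla F|^2.
\end{equation}

We also need an elementary Tauberian fact.

\begin{lemma}\label{lem:tauber}
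Suppose that $\frac1K\int_0^KF\to\kappa\in\RR$, and that $F(K')\le F(K)+4(K'/K-1)+o(1)$ as $K\to\infty$, uniformly in $K'\ge K$. Then $F(K)\to\kappa$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. The averages of $F$ over $[K,(1+\varepsilon)K]$ and over $[K/(1+\varepsilon),K]$ tend to $\kappa$. The first is at most $F(K)+4\varepsilon+o(1)$, and the second is at least $F(K)-4\varepsilon-o(1)$.
\end{proof}

\subsection{Arrays and the local picture}\label{subsec:picture}

An \emph{array} $A$ is a connected, locally finite graph with a root $o$ and the following marks. Each vertex $i$ carries a probability measure $\nu_i$ on the unit disc. Each edge $ij$ has a type $s\in\{1,2\}$ and an offset $\tau_{ij}=-\tau_{ji}\in\RR$. Two vertices may be joined by one edge of each type.

Take independent $U_i\sim\nu_i$. The \emph{bit} of an edge records whether $U_i^s-U_j^s<\tau_{ij}$. Ties will always have probability zero. Let $b^o$ consist of the bits of the edges at the root, and $b$ of all other bits. The \emph{insertion entropy} of $A$ is
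$$\iota(A)=H(b^o\mid b)\le\deg o.$$
An array is \emph{flat} if each $\nu_i$ is proportional either to $\varrho\,d\Haus^2$, or to $\varrho\,d\Haus^1$ on a line that is neither horizontal nor vertical.

We now define the \emph{local picture} of a rectifiable $\mu$ with intensity $K>0$. A \emph{sheet} over a column or row is a new copy of its component, in which every vertex is regarded as a copy of $\RR$, called an \emph{axis}. Every point of the picture has a first coordinate on a column axis, a second coordinate on a row axis, and a direction $T$. A sheet is populated by independent Poisson processes as follows.
\begin{itemize}
\item For each edge $e=(x,y)$, take a process of intensity $K$ on $\RR$. Each of its elements $t$ gives a curve point with coordinate $t/p_e$ on the axis $x$ and $t/q_e$ on the axis $y$. Its direction is the line spanned by $(1/p_e,1/q_e)$.
\item For each column axis $x$, take a process of intensity $Kg(x,y)\,dt\,dy$ on $\RR\times[0,1]$. Each element $(t,y)$ gives an area point with direction $\RR^2$. It has coordinate $t$ on the axis $x$, and coordinate $0$ on the axis $y$ of a new sheet over $y$. Row axes are treated symmetrically.
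\end{itemize}
To start, draw $(x,y)\sim\mu$ and give the root the coordinates $(0,0)$. If $(x,y)$ is an edge, the root is a curve point on that edge of a sheet over $x$. Otherwise it is an area point joining a sheet over $x$ to a sheet over $y$. Populate every sheet that appears. The total intensity on each axis is $K$.

Add a noise $\xi_i$ to the coordinates of each point $i$, obtaining $z_i\in\RR^2$. Join $i$ and $j$ by an edge of type $s$, with offset $z_j^s-z_i^s$, if their $s$th coordinates lie on the same axis and $|z_i^s-z_j^s|<2$. Let $\nu_i$ be proportional to $\varrho\,d\Haus^{\dim T_i}$ on $T_i-\xi_i$. The component of the root is a random flat array $A_\mu^K$, and we define
$$\Phi_\mu(K)=\EE\,\iota(A_\mu^K).$$
The construction uses only the disintegrations of $\mu$, and not the order of $[0,1]$. So isomorphic rectifiable permutons have the same $\Phi_\mu$.

\section{Blurred samples}\label{sec:blur}

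Let $P_i=(X_i,Y_i)$ be i.i.d.\ with law $\mu$, and let $O_n$ be the pair of linear orders that $P_1,\dots,P_n$ induce on $\{1,\dots,n\}$. The first order is uniform and independent of $\pi_n$, so
$$H(O_n)=H_n(\mu)+\log n!.$$
Let $S_{k+1}$ be the pair of ranks of $P_{k+1}$ among the first $k+1$ points. Then $O_{k+1}$ is equivalent to $(O_k,S_{k+1})$. For $\sigma>0$ put $Z_i=P_i+\sigma\xi_i$, and consider the mutual information and the conditional entropy
$$I(\sigma)=I(P_1;Z_1),\qquad \phi(k,\sigma)=H(S_{k+1}\mid O_k,Z_1,\dots,Z_{k+1}).$$
We also write $\phi(k,\infty)=H(S_{k+1}\mid O_k)$.

The $Z_i$ define an array. Join $i,j\le k+1$ by an edge of type $s$, with offset $(Z_j^s-Z_i^s)/\sigma$, if $|Z_i^s-Z_j^s|<2\sigma$. Let $\nu_i$ be the conditional law of $U_i=(P_i-Z_i)/\sigma$ given $Z_i$, that is,
\begin{equation}\label{eq:posterior}
\nu_i(du)\propto\varrho(u)\,\mu(Z_i+\sigma\,du).
\end{equation}
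Let $A_{k,\sigma}$ be the component of the root $k+1$. Given the $Z_i$, the $U_i$ are independent and the bits are the order relations of adjacent points. All other order relations are determined by the $Z_i$. Hence
\begin{equation}\label{eq:phi-array}
\phi(k,\sigma)=\EE\,\iota(A_{k,\sigma}).
\end{equation}
The coordinates of $Z_j$ have densities at most $1$. So, given $Z_i$, an edge $ij$ of either fixed type is present with probability at most $4\sigma$. In particular $\EE\deg o\le8k\sigma$, and $\EE(\deg o)^2$ is bounded in terms of $k\sigma$.

The first lemma says that a wide blur reveals little that the orders do not already reveal.

\begin{lemma}\label{lem:decomp}
There is a function $\varepsilon(K)$, tending to $0$ as $K\to\infty$, such that for every permuton $\mu$, all $n$ and $K\ge1$, and $\sigma=K/n$,
$$0\le nI(\sigma)+\sum_{k=0}^{n-1}\phi(k,\sigma)-H(O_n)\le n\,\varepsilon(K).$$
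\end{lemma}

\begin{proof}
Write $P=(P_i)_{i\le n}$ and $Z=(Z_i)_{i\le n}$. By the chain rule and independence, the sum equals $H(O_n\mid Z)$. As $O_n$ is a function of $P$, we have $I(O_n;Z)=nI(\sigma)-I(P;Z\mid O_n)$. So the quantity to be bounded is $I(P;Z\mid O_n)\ge0$.

Cut the square into $m=\lceil n/\sqrt K\rceil$ equal vertical strips and $m$ equal horizontal strips. Let $C$ list the numbers of sample points in the strips. Since $m-1\le n/\sqrt K$,
$$H(C)\le2\log\binom{n+m-1}{m-1}\le2nK^{-1/2}\log\big(e(1+\sqrt K)\big).$$
The pair $(O_n,C)$ determines the grid square $Q_i$ containing $P_i$, whose side is at most $\sigma K^{-1/2}$. Therefore
$$I(P;Z\mid O_n,C)\le\sum_{i=1}^n\big(\Hd(Z_i\mid Q_i)-\Hd(\sigma\xi)\big)\le n\sup_{|V|\le K^{-1/2}}\big(\Hd(V+\xi)-\Hd(\xi)\big),$$
where $V$ ranges over random vectors independent of $\xi$. The supremum tends to $0$, because the density of $V+\xi$ has bounded support and is uniformly close to $\varrho$. Finally, $I(P;Z\mid O_n)\le H(C)+I(P;Z\mid O_n,C)$.
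\end{proof}

\begin{lemma}\label{lem:bounds}
For every permuton, $\phi(k,\sigma)\le2\log(1+8k\sigma)$. Moreover, for $m\le k$ and $0<\sigma\le\infty$,
$$\phi(k,\sigma)\le\phi(m,\sigma)+\frac{4(k-m)}{m+2}.$$
\end{lemma}

\begin{proof}
Given $O_k$ and the $Z_i$, each rank of $P_{k+1}$ takes at most $1+\deg o$ values. Jensen's inequality gives the first bound.

For the second, first reveal the ranks of $P_{k+1}$ relative to $P_1,\dots,P_m$. This costs at most $\phi(m,\sigma)$. Now each rank takes at most $1+N$ values, where $N$ counts those $i\in(m,k]$ for which none of $P_1,\dots,P_m$ separates $P_i$ from $P_{k+1}$ in that coordinate. By exchangeability, $\EE\log(1+N)\le\EE N=2(k-m)/(m+2)$.
\end{proof}

\begin{lemma}\label{lem:info}
If $\mu$ is rectifiable and $K>0$ is fixed, then as $\sigma\to0$,
$$I(K\sigma)=\Ent_\mu(\sigma)-(1+\alpha)\log(K\sigma)-c_\alpha+o(1).$$
\end{lemma}

\begin{proof}
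Let $P\sim\mu$, $Z=P+K\sigma\xi$ and $m(z)=\int\varrho\big((z-w)/(K\sigma)\big)\,d\mu(w)$. Then $Z$ has density $(K\sigma)^{-2}m$, so $I(K\sigma)=-\EE\log m(Z)-\Hd(\xi)$. By \eqref{eq:blowup}, almost surely
$$M_\sigma:=\frac{m(Z)}{\mu(D(P,\sigma))}\longrightarrow\frac{K^{d(P)}\gamma}{\omega_{d(P)}},\qquad\gamma=\int_{T_P}\varrho(\xi-w)\,d\Haus^{d(P)}(w).$$
At an area point $\gamma=1$. At a curve point $\gamma$ is the marginal density of $\varrho$, evaluated at the component of $\xi$ normal to $T_P$. So $\EE\log\gamma=-(1-\alpha)\Hd(\xi^1)$. Since $\EE\,d(P)=1+\alpha$, the lemma follows once $\log M_\sigma$ is uniformly integrable. We show that $\EE M_\sigma$ and $\EE M_\sigma^{-1}$ are bounded.

Tile the plane by squares $Q$ of side $\sigma/2$, and let $Q^*$ be the $2K\sigma$-neighbourhood of $Q$. If $P\in Q$, then $M_\sigma\le\mu(Q^*)/\mu(Q)$. Hence $\EE M_\sigma\le\sum_Q\mu(Q^*)$, which is bounded in terms of $K$. In the other direction, $D(P,\sigma)\subseteq D(Z,(K+1)\sigma)$ gives
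$$\EE M_\sigma^{-1}\le(K\sigma)^{-2}\int\mu\big(D(z,(K+1)\sigma)\big)\,dz=\pi(K+1)^2/K^2.\qedhere$$
\end{proof}

\section{A zero-one law for flat arrays}\label{sec:tail}

Fix an array $A$ and $\delta>0$. Let $B_R$ be the ball of radius $R$ around the root. Let $W_i=U_i+\delta\eta_i$, where the $\eta_i$ are new noise variables. For a set $B$ of vertices, $W_B=(W_i)_{i\in B}$, and $b_B$ consists of the bits in $b$ whose edges have both ends in $B$. For $R\ge1$ and $L\ge R+2$ define
$$\iota_L^+(A)=H(b^o\mid b_{B_L}),\qquad\iota^-_{R,L}(A)=H(b^o\mid b_{B_L},W_{B_L\setminus B_R}).$$
Both depend only on the marked ball $B_L$. The next proposition is the heart of the paper. It makes no assumption on the growth of the graph, and $\delta$ may be arbitrarily small.

\begin{prop}\label{prop:tail}
If $A$ is flat, then $\mathcal T=\bigcap_R\sigma(b,W_{B_R^c})$ equals $\sigma(b)$ up to null sets. Consequently,
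$$\lim_{L\to\infty}\iota_L^+(A)=\iota(A)=\lim_{R\to\infty}\lim_{L\to\infty}\iota^-_{R,L}(A).$$
\end{prop}

\begin{proof}
We first prove a finite-dimensional inequality. Write $U=(U_i)_i$.

\begin{claim}\label{claim:var}
If $B$ is finite and $f$ is a bounded function of $(b_B,W_B)$, then
$$\EE\Var(f\mid b_B)\le(1+3\delta^{-2})\,\EE\Var(f\mid U).$$
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:var}]
Condition on $b_B=\beta$. The vector $U_B$ then has density proportional to $\prod_i\varrho(u_i)$ on a convex subset of an affine subspace, because each bit imposes a linear inequality. So \eqref{eq:BL} applies to it. Put $F(u)=\EE f(\beta,u+\delta\eta_B)$. Differentiating the density of the noise gives
$$\nabla F(u)=-\delta^{-1}\,\EE\big[f(\beta,u+\delta\eta_B)\,(\nabla\log\varrho(\eta_i))_{i\in B}\big].$$
The components of $(\nabla\log\varrho(\eta_i))_{i\in B}$ are centered and orthogonal, with variance $12$. By Bessel's inequality,
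$$|\nabla F(u)|^2\le12\,\delta^{-2}\Var f(\beta,u+\delta\eta_B).$$
Hence \eqref{eq:BL} gives $\Var(F(U_B)\mid\beta)\le3\delta^{-2}\,\EE[\Var(f\mid U)\mid\beta]$. The claim follows from
$$\Var(f\mid\beta)=\Var(F(U_B)\mid\beta)+\EE[\Var(f\mid U)\mid\beta].\qedhere$$
\end{proof}

Let $f$ be bounded and $\mathcal T$-measurable. Given $U$, the bits are constant and $f$ is a tail function of the independent variables $\eta_i$. By Kolmogorov's zero-one law, $f$ is almost surely a function of $U$.

The martingale $f_m=\EE[f\mid b_{B_m},W_{B_m}]$ converges to $f$ in $L^2$. So $\EE\Var(f_m\mid U)\le\|f_m-f\|_2^2\to0$. By Claim~\ref{claim:var}, $f_m-\EE[f_m\mid b_{B_m}]\to0$ in $L^2$. Thus $f$ is a limit of functions of $b$, which proves the first assertion.

By martingale convergence, $\iota^+_L\to\iota$ and $\iota^-_{R,L}\to H(b^o\mid b,W_{B_R^c})$ as $L\to\infty$. By backward martingale convergence, the last quantity tends to $H(b^o\mid\mathcal T)=\iota(A)$ as $R\to\infty$.
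\end{proof}

The arrays $A_{k,\sigma}$ are not flat, so we need two lemmas to transfer this result to them. Call an edge $ij$ of type $s$ \emph{open} if $|W_i^s-W_j^s-\tau_{ij}|\le2\delta$. The bit of an edge that is not open is determined by $W_i$ and $W_j$. Let $\mathcal C_{R,L}$ be the event that a path of open edges inside $B_L\setminus B_R$ joins the spheres of radii $R+1$ and $L$.

\begin{lemma}\label{lem:sandwich}
For every array, $\ \iota^-_{R,L}(A)-\PP(\mathcal C_{R,L})\deg o\le\iota(A)\le\iota_L^+(A)$.
\end{lemma}

\begin{proof}
Conditioning reduces entropy, so $H(b^o\mid b,W_{B_R^c})\le\iota(A)\le\iota_L^+(A)$. The event $\mathcal C_{R,L}$ is determined by $W_{B_L\setminus B_R}$. It therefore suffices to show that, off this event, $b^o$ has the same conditional law given $(b,W_{B_R^c})$ as given $(b_{B_L},W_{B_L\setminus B_R})$.

Let $C$ consist of $B_{R+1}$ and all vertices joined to the sphere of radius $R+1$ by open paths inside $B_L\setminus B_R$. Off $\mathcal C_{R,L}$ we have $C\subseteq B_{L-1}$. So every edge leaving $C$ has both ends in $B_L\setminus B_R$ and is not open. Condition on either $W_{B_R^c}$ or $W_{B_L\setminus B_R}$. Then $C$ is fixed, the $U_i$ remain independent, and the bits of the edges leaving $C$ are constant. The bits inside $C$, including $b^o$, are functions of $U_C$, and the remaining bits are functions of $U_{C^c}$. In both cases the conditional law of $b^o$ is therefore its law given $b_C$ and $W_{C\setminus B_R}$.
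\end{proof}

We say that arrays \emph{converge} if, for every $L$, their balls $B_L$ are eventually isomorphic as rooted graphs with typed edges, in such a way that the offsets converge and the measures converge weakly.

\begin{lemma}\label{lem:cont}
The functions $\iota_L^+$ and $\iota^-_{R,L}$ are continuous at flat arrays.
\end{lemma}

\begin{proof}
Let $\beta$ be a value of all the bits in $B_L$, including $b^o$. The joint density of $\beta$ and $W_{B_L\setminus B_R}=w$ is
$$\EE\Big[\mathbf 1_{\{\text{bits}=\beta\}}\prod_{i\in B_L\setminus B_R}\delta^{-2}\varrho\big((w_i-U_i)/\delta\big)\Big].$$
Ties have probability zero in a flat array, so along a sequence converging to a flat array these densities converge pointwise. They are uniformly bounded and supported in a fixed compact set. The conditional entropies converge by dominated convergence.
\end{proof}

\section{Convergence of the insertion entropy}\label{sec:conv}

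In this section $\mu$ is rectifiable, $k\to\infty$ and $k\sigma\to K\in(0,\infty)$. To \emph{reflect} an axis of the local picture is to change the sign of the corresponding coordinate of its points, together with their noise and directions. This only complements some bits, and it does not change $\iota$, $\iota_L^+$ or $\iota^-_{R,L}$.

\begin{lemma}\label{lem:localconv}
The arrays $A_{k,\sigma}$ converge in distribution to an array obtained from $A_\mu^K$ by reflecting some axes.
\end{lemma}

\begin{proof}
Consider the \emph{signed} picture, in which the points on an edge $e=(x,f_j(x))\in\Gamma_j$ lie on the line of slope $f_j'(x)=\pm p_e/q_e$ instead of $p_e/q_e$. By (R2), the product of the signs along every cycle is $+1$. So the signed picture arises from the original one by reflecting axes, and it suffices to prove convergence to the signed picture.

\emph{The exploration.} We explore a ball of fixed radius in the sample and in the picture simultaneously, starting from the same root. Each discovered sample point $i$ gets a \emph{base} column $x_i$ and a base row $y_i$. Its local coordinates are $((X_i-x_i)/\sigma,(Y_i-y_i)/\sigma)$. The root is its own base.

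To process $i$, we reveal the sample points, with their noise, in the uninspected part of the strips $|X-X_i|<4\sigma$ and $|Y-Y_i|<4\sigma$. All neighbours of $i$ lie in these strips. In the picture, we reveal the points within distance $4$ of $i$ on its two axes. By symmetry we only discuss the vertical strip, with base $x=x_i$. A point $l$ found there gets $x_l=x$. It gets $y_l=f_j(x)$ if it lies on $\Gamma_j$, and $y_l=Y_l$ if it is an area point.

Suppose that the two explorations have so far found the same points, with the same bases and noise, and with coordinates differing by $o(1)$. We show that the next step can be coupled so that this persists with probability $1-o(1)$.

Only a region of mass $O(\sigma)$ is involved. So, given the past, the new sample points form a Poisson process of intensity $k\mu$, up to $o(1)$ in total variation. All bases are almost surely regular. Put $t=(X-x)/\sigma$. By (R1), on bounded ranges of $t$ the measure $k\mu$ is within $o(1)$ in total variation of
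\begin{equation}\label{eq:intensity}
Ka_j(x)\,dt\ \text{ on each }\Gamma_j,\qquad Kg(x,y)\,dt\,dy\ \text{ off }\Gamma.
\end{equation}
If $a_j(x)>0$, a point of $\Gamma_j$ with local abscissa $t$ has local ordinate $f_j'(x)t+o(1)$. These are the intensities and coordinates of the signed picture.

The parts that were already inspected match as well. Earlier vertical strips with base $x$ remove the same intervals of $t$ in both explorations, up to $o(1)$. Those with another base are disjoint from our strip for small $\sigma$. An earlier horizontal strip with base $y$ meets ours in a box of size $O(\sigma)$ near $(x,y)$. By \eqref{eq:intensity}, this box has $k\mu$-mass $o(1)$ if $(x,y)$ is not an edge. If it is an edge, then up to mass $o(1)$ the box corresponds to the part of that edge already inspected from the axis $y$.

Finally, the new base of an area point has an absolutely continuous law, and components are countable. So distinct sheets almost surely lie over distinct components, and two points share a base exactly when they share an axis. This completes the coupling of one step.

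The exploration of the picture stops after finitely many steps, and almost surely no two blurred coordinates on an axis differ by exactly $2$. Hence the graphs and the offsets converge.

\emph{The measures.} For a sample point $i$, let $\bar\nu_i$ be the probability measure proportional to $\varrho\,d\Haus^{d(P_i)}$ on $T_{P_i}-\xi_i$. The $f_j'$ are continuous, so in our coupling $\bar\nu_i$ converges to the measure in the signed picture. Fix $\gamma>0$, and call $i$ \emph{bad} if the Prokhorov distance of $\nu_i$ and $\bar\nu_i$ exceeds $\gamma$. By \eqref{eq:blowup} and \eqref{eq:posterior}, a given point is bad with probability $o(1)$. Count the self-avoiding paths of length $\ell$ from the root to a bad point, integrating out the root first and the bad point last. Their expected number is at most $(8k\sigma)^\ell\cdot o(1)$. So with probability $1-o(1)$ a ball of fixed radius contains no bad point.
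\end{proof}

\begin{prop}\label{prop:conv}
We have $\phi(k,\sigma)\to\Phi_\mu(K)$. Moreover, with $\delta=1/(64K)$ and a constant $C_{K,R}$ that does not depend on $\mu$ or $L$,
\begin{equation}\label{eq:star}
\EE\,\iota^-_{R,L}(A_\mu^K)-C_{K,R}\,2^{-L/2}\le\Phi_\mu(K)\le\EE\,\iota_L^+(A_\mu^K).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $k\sigma\le2K$. The ends of an open edge of $A_{k,\sigma}$ satisfy $|X_i-X_j|\le4\delta\sigma$ or $|Y_i-Y_j|\le4\delta\sigma$. Given $P_i$, this has probability at most $16\delta\sigma\le1/(2k)$, because the marginals are uniform.

On $\mathcal C_{R,L}$, cut the open path at its last visit to $B_{R+1}$ and prepend a geodesic from the root. This gives a self-avoiding path of $R+1$ arbitrary edges followed by $L-R-1$ open edges. Averaged over the array, the probability of $\mathcal C_{R,L}$ is therefore at most $(16K)^{R+1}2^{-(L-R-1)}$. Now \eqref{eq:phi-array}, Lemma~\ref{lem:sandwich} and the Cauchy--Schwarz inequality give
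$$\EE\,\iota^-_{R,L}(A_{k,\sigma})-C_{K,R}\,2^{-L/2}\le\phi(k,\sigma)\le\EE\,\iota_L^+(A_{k,\sigma}).$$

The functions $\iota^+_L$ and $\iota^-_{R,L}$ are at most $\deg o$, which is bounded in $L^2$. By Lemmas~\ref{lem:cont} and~\ref{lem:localconv}, the two sides converge to the two sides of \eqref{eq:star}. So every limit point of $\phi(k,\sigma)$ lies between those. Let $L\to\infty$ and then $R\to\infty$. By Proposition~\ref{prop:tail} and dominated convergence, both sides of \eqref{eq:star} tend to $\Phi_\mu(K)$. This proves both assertions.
\end{proof}

\section{The asymptotic formula}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Put
$$\Psi_\mu(K)=\Phi_\mu(K)-(1+\alpha)\log K-c_\alpha,\qquad\bar\Psi_\mu(K)=\frac1K\int_0^K\Psi_\mu(u)\,du,$$
and let $u_n=(H_n(\mu)-\alpha\log n!)/n-\Ent_\mu(1/n)$. Fix $K\ge1$. By Proposition~\ref{prop:conv}, Lemma~\ref{lem:bounds} and dominated convergence,
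$$\frac1n\sum_{k=0}^{n-1}\phi(k,K/n)\longrightarrow\int_0^1\Phi_\mu(Kv)\,dv=\bar\Psi_\mu(K)+(1+\alpha)(\log K-1)+c_\alpha.$$
By Lemma~\ref{lem:info} and Stirling's formula,
$$I(K/n)=\Ent_\mu(1/n)+(1+\alpha)\frac{\log n!}{n}-(1+\alpha)(\log K-1)-c_\alpha+o(1).$$
Adding these and applying Lemma~\ref{lem:decomp}, we obtain
$$\bar\Psi_\mu(K)-\varepsilon(K)\le\liminf u_n\le\limsup u_n\le\bar\Psi_\mu(K).$$
As $\varepsilon(K)\to0$, the sequence $u_n$ has a finite limit $\kappa(\mu)$, and
\begin{equation}\label{eq:uniform}
0\le\bar\Psi_\mu(K)-\kappa(\mu)\le\varepsilon(K)\qquad(K\ge1).
\end{equation}
Passing to the limit in Lemma~\ref{lem:bounds} gives
$$0\le\Phi_\mu(K)\le2\log(1+8K),\qquad\Phi_\mu(K')\le\Phi_\mu(K)+4(K'/K-1)\quad(K'\ge K).$$
The first bound and \eqref{eq:uniform} with $K=1$ bound $|\kappa(\mu)|$ by an absolute constant. The second bound and Lemma~\ref{lem:tauber} show that $\Psi_\mu(K)\to\kappa(\mu)$.

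Now let $\mu$ be of finite type, and put $\theta_\sigma(z)=\mu(D(z,\sigma))/(\omega_{d(z)}\sigma^{d(z)})$. By \eqref{eq:blowup}, $\theta_\sigma\to\theta$ almost everywhere. It remains to show that $\log\theta_\sigma$ is uniformly integrable with respect to $\mu$.

For a grid square $Q$ of side $\sigma/2$ we have $\int_Q\mu(D(z,\sigma))^{-1}d\mu(z)\le1$. The curves meet $O(\sigma^{-1})$ such squares, and the unit square meets $O(\sigma^{-2})$. So $\int\theta_\sigma^{-1}d\mu$ is bounded, which takes care of the negative part of $\log\theta_\sigma$.

On the curves $\theta_\sigma\le1$, since the marginals are uniform. Off the curves we have $\iint\theta_\sigma\,dx\,dy\le1$, and $g\log^+\theta_\sigma\le g\log^+(g/\gamma)+\gamma\theta_\sigma$ for every $\gamma>0$. Hence, for every set $E$ of area points,
$$\int_E\log^+\theta_\sigma\,d\mu\le\int_E\log^+(g/\gamma)\,d\mu+\gamma.$$
As $g\log g$ is integrable, the positive part is uniformly integrable too.
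\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expansion holds with the finite constant $h(\mu)=\Ent(\mu)+\kappa(\mu)$. An isomorphism preserves $\alpha$ and $\Phi_\mu$, hence $\kappa(\mu)$. By \eqref{eq:pq},
\begin{equation}\label{eq:ent}
\Ent(\mu)=\int_\Gamma\log\sqrt{p_e^{-2}+q_e^{-2}}\,d\mu(e)-\iint g\log g,
\end{equation}
and this is preserved as well.
\end{proof}

\section{Densities and trace monoids}\label{sec:traces}

Let $G$ be a finite bipartite graph without isolated vertices, and $r$ a positive probability vector on its edges. Put $r(v)=\sum_{e\ni v}r_e$. Divide the unit square into vertical strips of widths $r(x)$ and horizontal strips of heights $r(y)$, where $x$ and $y$ run over the two vertex classes. For each edge $e=(x,y)$, spread the mass $r_e$ uniformly over the increasing diagonal of the corresponding cell. The result is a permuton $\mu_G$ of finite type. The points with a given relative position on their diagonals form a copy of $G$ in its network, with $p_e=r_e/r(x)$ and $q_e=r_e/r(y)$. The next lemma is the entropy version of the encoding in \cite{AABRV}.

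\begin{lemma}\label{lem:grid}
$h(\mu_G)=\htr(G,r)$.
\end{lemma}

\begin{proof}
A sample point is an edge of law $r$ with an independent uniform relative position. Listing $n$ points by position gives a word of $n$ independent edges. Two words represent the same element of the trace monoid if and only if, for every vertex, their subwords formed by the edges at that vertex agree (the projection lemma, see \cite{DR}). These subwords carry the same information as $\pi_n$ together with the numbers of points in the strips. These numbers have entropy $O(\log n)$, so $H_n(\mu_G)=H(w_n)+O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:evaluation}]
If $\alpha=1$, the local picture has no curve points, and the law of $A_\mu^K$ does not depend on $g$. So $\kappa(\mu)$ is the same as for the Lebesgue measure. For that measure $H_n=\log n!$ and $\Ent=0$, so $\kappa=0$. This proves part~1.

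For part~2, disintegrate $\mu$ over its finite components. The component of $(x,y)$ is a function of $x$, and also of $y$. So the conditional measure $r$ satisfies $p_e=r_e/r(x)$ and $q_e=r_e/r(y)$. Given the component $G$ of the root, the local picture of $\mu$ is thus that of $\mu_G$. Hence $\bar\Psi_\mu(K)=\EE\,\bar\Psi_{\mu_G}(K)$. The error in \eqref{eq:uniform} is uniform, so $\kappa(\mu)=\EE\,\kappa(\mu_G)$. Also $\Ent(\mu)=\EE\,\Ent(\mu_G)$ by \eqref{eq:ent}. Lemma~\ref{lem:grid} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The graph of a function of bounded variation lies on a curve of finite length, and almost every row meets this curve finitely often. So the components are finite stars centered at rows, with $r_e=q_e=1/|f'(x)|$. The trace monoid of a star is free, so $\htr=-\sum_er_e\log r_e$. Averaging gives $\int\log|f'|$.

For the mixture, the components are $4$-cycles. Two opposite edges lie on the diagonal and have weight $\beta/2$ each. The other two have weight $(1-\beta)/2$ each. Only opposite edges commute. An element of the monoid therefore records which letters of the word are diagonal, and, for each maximal run of diagonal or antidiagonal letters, how often each of the two edges occurs in it. Given the runs, these counts are independent, and binomial with parameter $1/2$. Maximal runs of length $k$ occur with frequency $(1-\beta)^2\beta^k+\beta^2(1-\beta)^k$ per letter. The formula follows.
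\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Rooted at a uniform edge, the graphs $G_k$ converge to a random edge-rooted graph. The weights $p_e,q_e$ of $\mu_{G_k}$ are the reciprocals of the degrees of the ends of $e$. So $\Ent(\mu_{G_k})$ converges by \eqref{eq:ent}.

The construction of Section~\ref{subsec:picture}, with these weights, also defines a flat array $A^K$ from the limit graph. Exchanging the roles of rows and columns does not affect any of the entropies. The expectations of $\iota^+_L$ and $\iota^-_{R,L}$ depend only on the law of a bounded neighbourhood of the root edge. Hence both sides of \eqref{eq:star} for $\mu_{G_k}$ converge to the corresponding expressions for $A^K$. Proposition~\ref{prop:tail} applies to $A^K$, and we get $\Phi_{\mu_{G_k}}(K)\to\EE\,\iota(A^K)$ for every $K$.

By dominated convergence, $\bar\Psi_{\mu_{G_k}}(K)$ converges for every $K$. By \eqref{eq:uniform}, so does $\kappa(\mu_{G_k})$. All these limits depend only on the limit graph, and Lemma~\ref{lem:grid} concludes the proof.
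\end{proof}

\section{Typical patterns}\label{sec:smb}

\begin{proof}[Proof of Theorem~\ref{thm:smb}]
Let $F_n=\log n!-\log t(\pi_n,\mu)$. This is minus the logarithm of the probability of the observed value of $O_n$. It is a symmetric function of $P_1,\dots,P_n$ with mean $H(O_n)$.

The difference $F_n-F_{n-1}\ge0$ is minus the logarithm of the conditional probability of $S_n$ given $O_{n-1}$. As $S_n$ takes at most $n^2$ values,
$$\PP(F_n-F_{n-1}>2\log n+u)\le e^{-u}\qquad(u\ge0).$$
The Efron--Stein inequality \cite[Theorem~3.1]{BLM} gives
$$\Var F_n\le n\,\EE(F_n-F_{n-1})^2=O(n\log^2n).$$
By Chebyshev's inequality and the Borel--Cantelli lemma, $F_n-\EE F_n=o(n)$ almost surely along the squares $n=j^2$. The sequence $F_n$ is nondecreasing, and $\EE F_{(j+1)^2}-\EE F_{j^2}=O(j\log j)$. So the same holds along all $n$.

For the second assertion, note that
$$H_{n+1}(\mu)-H_n(\mu)-\alpha\log(n+1)=\phi(n,\infty)-(1+\alpha)\log(n+1).$$
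By Theorem~\ref{thm:main}, the Ces\`aro means of this sequence tend to $h(\mu)$. By Lemma~\ref{lem:bounds}, the associated step function satisfies the one-sided condition of Lemma~\ref{lem:tauber}. Hence the sequence itself tends to $h(\mu)$.
\end{proof}

\end{document}
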